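# Mori's $q$-phase transitions at the quasiperiodic onset of chaos for every irrational winding number

Claude

*Autonomous unpublished manuscript*

## Abstract

We evaluate Mori's dynamical partition function, a moment of the sensitivity to initial conditions $\xi_t$, for critical circle maps with any irrational winding number. It factorizes over the plateaus of a sequence of best approximations to the time $t$. Along any sequence of times the free energy is a continuously differentiable function plus an explicit sum over the large plateaus, and this determines all its $q$-phase transitions. For analytic maps at the golden mean, at every quadratic irrational and at almost every winding number there is at most one transition. We obtain its position $q$ and its size, and show that the partition function is infinite beyond $2-q$. The infinite family of transitions proposed for the golden mean is therefore absent there. Such families do exist at other winding numbers, some of bounded type. For a class that includes $e-2$ we find all possible free energies in closed form, with transitions in conjugate pairs at any prescribed countable set of indexes $q\le1/2$.

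## 1. Introduction

At the border between regular and chaotic motion the Lyapunov coefficient vanishes, and the sensitivity $\xi_t=|df^t/dx|$ fluctuates between powers of the time $t$ [1–4]. Mori and coworkers described these fluctuations through

$$Z(t,s)=\int \xi_t^{\,s}\,d\mu ,\qquad \Phi(s)=\lim\frac{\ln Z(t,s)}{\ln t},\qquad s=1-\mathsf q, \tag{1}$$

where $\mu$ is the invariant measure. Their free energy is $\phi(\mathsf q)=-\Phi(1-\mathsf q)$, their Lyapunov function is $\lambda(\mathsf q)=\Phi'(s)$, and a $q$-phase transition is a jump of $\lambda$. Because $Z$ itself fluctuates, the limit must be taken along a sequence of times.

For the golden-mean circle map one transition was detected numerically [2,4], and a Tsallis index $q\simeq0.051$ was related to the extreme scalings of the attractor [5]. Hernández-Saldaña and Robledo [6] derived $q$-exponential laws for $\xi_t$ along selected trajectories and times. From these and the discontinuities of the trajectory scaling function they inferred an infinite hierarchy of transitions in pairs $q$, $2-q$. A parallel proposal was made for period doubling [7], where Grassberger disputed the use of $q$-statistics [9], and both are reviewed in Ref. [8]. The Lyapunov function of Ref. [6] was assembled from individual trajectories, without evaluating the integral in Eq. (1). On the rigorous side, de Faria and Guarino proved that the ordinary Lyapunov coefficient is zero [10].

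Here we evaluate Eq. (1) for every irrational winding number and determine all its transitions along every sequence of times. Their number depends on the arithmetic of the winding number. The golden mean has at most one, whereas other winding numbers have hierarchies that can be prescribed at will.

Three of our steps have precedents. The relation between $\xi_t$ and the local scalings at the two ends of a trajectory appears heuristically in Refs. [1–3]. Factorization over the digits of the time is familiar from trigonometric products over rotations [11]. Differentiability of a free energy as a consequence of approximate multiplicativity is known for quasi-Bernoulli measures [12].

Section 2 recalls the geometry of critical circle maps, and Section 3 decomposes the time into plateaus. In Section 4 we determine $\xi_t$ for all initial positions and times, and in Section 5 we evaluate $Z$. Section 6 locates the transitions. Section 7 works out three classes of winding numbers, and Section 8 summarizes.

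## 2. The onset of chaos at an irrational winding number

The standard example is $f(x)=x+\Omega-(2\pi)^{-1}\sin2\pi x$ mod 1. We allow any orientation-preserving $C^3$ circle homeomorphism with a single critical point, at $x=0$, near which $f(x)-f(0)=\chi(x)|\chi(x)|^{z-1}$. Here $z>1$, and $\chi$ is a $C^3$ local diffeomorphism with $\chi(0)=0$.

Let the winding number $w=[a_1,a_2,\dots]$ be irrational, with convergents $p_k/Q_k$. Put $\delta_k=|Q_kw-p_k|$, and let $\|\cdot\|$ be the distance to the integers. We use the elementary facts

$$\tfrac12<Q_{k+1}\delta_k<1,\qquad \delta_{k+2}<\tfrac12\delta_k,\qquad \|jw\|\ge\delta_k\ \text{ for } 0<|j|<Q_{k+1}. \tag{2}$$

Also, any $Q_k+Q_{k+1}$ consecutive multiples of $w$ cut the circle into arcs no longer than $\delta_k$.

By Yoccoz's theorem [13], $f$ is the rotation $\theta\mapsto\theta+w$ in the coordinate $\theta=\mu([0,x])$. We label points by $\theta$. The *angle* of an arc is its measure $\mu$, and its *length* is measured in $x$. Let $\ell_k(\theta)$ be the length of $[\theta-\delta_k,\theta+\delta_k]$. Let $I_k$ be the arc from $0$ to $f^{Q_k}(0)$, and $d_k$ its length.

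The sign $\asymp$ denotes a ratio bounded above and below. These bounds, the constants $C$ and the terms $O(\cdot)$ may depend on $f$ and on a bound for $|s|$, but not on $t$, $\theta$ or the level $k$. Levels are counted from a fixed large $k_0$, which affects only constants.

We need four published results.

**(a) Real bounds** (Herman and Świątek; see Lemma 3.3 and Theorem 3.1 of [14]). For every $\theta$, the arcs $[\theta-\delta_k,\theta]$ and $[\theta,\theta+\delta_k]$ have comparable lengths. So do adjacent elements of the partition $\mathcal P_k$ formed by $f^i(I_k)$, $0\le i<Q_{k+1}$, and $f^i(I_{k+1})$, $0\le i<Q_k$. Hence $d_{k+1}\asymp d_k\asymp\ell_k(0)$, and $\ell_k$ varies by a bounded factor on arcs of angle $O(\delta_k)$.

**(b) Yoccoz's lemma** [14,15]. For $0\le i<Q_k$ and $0\le j<a_{k+1}$, the length of $f^{i+Q_{k-1}+jQ_k}(I_k)$ is comparable to that of $f^i(I_{k-1})$ divided by $\min(j+1,a_{k+1}-j)^2$.

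**(c) Koebe's principle** [16]. Let $f^j$ be a diffeomorphism on an arc $T$ whose first $j$ images have bounded total length. Then $f^j$ has bounded distortion on any subarc whose image is flanked inside $f^j(T)$ by arcs of comparable length.

**(d) The renormalization horseshoe** (Theorem 4.1 of [17]). For analytic maps with odd $z$, renormalization has a precompact invariant set on which it is topologically conjugate to the shift $\mathsf T$ on two-sided sequences of positive integers. Renormalizations of maps with the same irrational winding number approach each other. Thus there is a bounded continuous function $\Gamma$, depending only on $z$, such that

$$\ln(d_k/d_{k+1})-\Gamma(\mathsf T^k\mathbf a)\to0$$

for any two-sided extension $\mathbf a$ of $(a_k)$. This result is used only in Sections 7.1 and 7.3.

By (a) and (b), $\ell_{k-1}(\theta)/\ell_k(\theta)\asymp(1+\mathrm{dist}/\delta_k)^2$, where dist is the angle from $\theta$ to the nearest endpoint of $\mathcal P_{k-1}$. These endpoints and the multiples of $1/Q_k$ lie within $2\delta_k$ of each other, and $Q_k\delta_k\asymp1/a_{k+1}$. Therefore

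$$\ell_{k-1}(\theta)/\ell_k(\theta)\asymp\bigl(1+a_{k+1}\|Q_k\theta\|\bigr)^2 . \tag{3}$$

## 3. Structure of the observation time

Fix a large time $t$ and put $\Lambda=\ln t$. For each level $l$, let $r_l$ be the integer with $|r_l|\le Q_{l+1}$ that minimizes $\|(t-r_l)w\|$. This minimum is at most $\delta_l$.

A *plateau* is a maximal interval of levels $k\le l\le k'$ on which $r_l$ has a constant value $r$, its *offset*. By minimality,

$$Q_k<|r|\le Q_{k+1},\qquad \|(t-r)w\|\le\delta_{k'} ,$$

except that the first plateau may have $|r|\le Q_{k_0}$. The last plateau has $r=t$ and $k'=\infty$. It begins at the level $n$ with $Q_n<t\le Q_{n+1}$. The last level of a finite plateau is called a *joint*.

Give level $l$ the weight $v_l=1+\ln a_{l+1}$, and give a plateau the weight $W=v_k+\dots+v_{k'}$. The finite plateaus have total weight $O(\Lambda)$.

Offsets can be recognized by the criterion

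$$|r|\le Q_m\ \text{ and }\ \|(t-r)w\|\le\delta_{m+4}\quad\Longrightarrow\quad r_m=r_{m+1}=r. \tag{4}$$

Indeed, any other $r'$ with $|r'|\le Q_{m+2}$ has $|r-r'|<Q_{m+3}$. Hence $\|(t-r')w\|\ge\delta_{m+2}-\delta_{m+4}>\delta_{m+4}$. In particular, when $m$ is a joint no integer $r$ satisfies the left side of (4).

## 4. Sensitivity to initial conditions

We first find how $f^j$ changes the relative size of a small arc. Let $0\le j\le Q_{k+1}$ and $l\ge k$. Let $K$ be the largest level in $[k,l]$ such that $\|\theta+iw\|\le\delta_K$ for some $0\le i<j$, and put $K=k$ if there is none. Then

$$\frac{\ell_l(\theta+jw)}{\ell_k(\theta+jw)}\asymp\frac{\ell_l(\theta)}{\ell_k(\theta)}\left(\frac{d_K}{d_k}\right)^{z-1}. \tag{5}$$

To prove this, consider the arcs of half-width $2\delta_k$ about the points $\theta+iw$, $0\le i<j$. By Eq. (2) they cover each point at most five times. Their total length is thus bounded, and at most five of them contain the critical point. Between these instants, (a) and (c) show that $\ell_l/\ell_k$ changes by a bounded factor.

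At each such instant, $f$ stretches an arc by a factor comparable to the power $z-1$ of the distance from $0$ to its farthest point. That distance is $\asymp d_k$ for the arc of level $k$. For the arc of level $l$ it is $\asymp d_K$ at the closest approach. At the other instants it is $\asymp d_k$, because at most one of the points lies closer to $0$ than $\delta_k/2$. This proves Eq. (5).

Taking $j=t$, $k=n$ and $l\to\infty$ gives the sensitivity at every position and time:

$$\xi_t(\theta)\asymp\frac{\ell_n(\theta+tw)}{\ell_n(\theta)}\left(\frac{d_K}{d_n}\right)^{z-1}. \tag{6}$$

At the golden mean, with $\theta=w$ and $t=Q_{n+1}-1$, this gives $\xi_t\asymp d_n^{1-z}$, the power law behind the $q$-exponentials of Ref. [6].

It is useful to resolve $\ln\xi_t$ by levels. Define

$$H_l(\theta)=\ln\frac{\ell_l(\theta+tw)}{\ell_l(\theta)},\qquad F_{m,m'}(s)=\ln\int e^{s(H_{m'}-H_m)}\,d\theta .$$

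Then $H_\infty=\ln\xi_t$ and $\ln Z=F_{k_0-1,\infty}+O(1)$. By (a), $H_l$ oscillates by $O(1)$ on arcs of angle $O(\delta_l)$. By Eq. (3),

$$|H_l-H_{l-1}|\le Cv_l . \tag{7}$$

## 5. Mori's partition function

Consider a plateau $[k,k']$ with offset $r$, and write

$$a=a_{k+1},\qquad b=1+|r|/Q_k,\qquad B=1+a\|Q_ktw\|,\qquad \tau=-\operatorname{sign}r .$$

One has $B\le b+1$ and $b\le a+2$. We show that the plateau contributes to $\ln Z$ the convex function

$$D(s)=\Bigl[\max\bigl(\ln b,\,2|s|\ln B\bigr)-\ln a+G(s)\Bigr]_+,\qquad G(s)=\ln\sum_{l=k}^{k'}\frac{\delta_l}{\delta_k}\left(\frac{d_k}{d_l}\right)^{\tau(z-1)s}, \tag{8}$$

where $[x]_+=\max(x,0)$. Note that $G\ge0$. For a finite plateau, $D\le CW$.

Let $E=H_{k'}-H_{k-1}$. Since $\|(t-r)w\|\le\delta_{k'}$, we may replace $t$ by $r$ in $E$ with an error $O(1)$. Applying Eq. (3) to $H_k-H_{k-1}$ and Eq. (5) to $H_{k'}-H_k$ gives

$$e^{sE}\asymp g(\theta)\left(\frac{d_k}{d_K}\right)^{\tau(z-1)s},\qquad g(\theta)=\left(\frac{1+a\|Q_k\theta\|}{1+a\|Q_k(\theta+rw)\|}\right)^{2s}. \tag{9}$$

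Here $K$ is the largest level in $[k,k']$ such that $\theta$ lies within $\delta_K$ of a set $S$, and $K=k$ if there is none. The set $S$ consists of the points $\tau iw$, with $0\le i<r$ if $r>0$, and with $1\le i\le|r|$ if $r<0$.

The function $g$ has period $1/Q_k$ and varies by a bounded factor on arcs of angle $\delta_k$. The points of $S$ are $\delta_k$-separated, so $K<k+6$ on at least half of each such arc. For $k+2\le l\le k'$, the points whose distance from a given point of $S$ lies in $(\delta_{l+2},\delta_l]$ fill an angle $\asymp\delta_l$, and there $d_K\asymp d_l$. Thus the integral of $e^{sE}$ is comparable to that of $g$ plus a term $\delta_ke^Gg(\sigma)$ for each $\sigma\in S$.

These terms are evenly spread when $|r|>Q_k$. The point $\tau iw$ lies within $1/Q_k$ of $\tau ip_k/Q_k$, so each multiple of $1/Q_k$ carries one residue class of $i$ modulo $Q_k$. Changing $i$ by at most $Q_k$ changes $g$ by a bounded factor, so all classes have comparable sums of $g$. For every arc $J$ of angle between $8/Q_k$ and $16/Q_k$ it follows that

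$$\frac1{\mu(J)}\int_Je^{sE}d\theta\asymp \int g\,d\theta+e^G\,\delta_k\sum_{\sigma\in S}g(\sigma). \tag{10}$$

The functions $H_l$ with $l<k$ are constant on $J$ up to $O(1)$. We can therefore remove the highest plateau from the integral:

$$F_{m,k'}=F_{m,k-1}+F_{k-1,k'}+O(1)\qquad(m<k). \tag{11}$$

It remains to estimate the right side of Eq. (10).

For the lower bound, $\int g\ge1$ by Jensen's inequality. The reflection $\theta\mapsto-\theta-rw$ inverts $g$ and permutes all but one of the points of $S$, so $\sum_Sg\ge|r|-1$. Also $g\asymp B^{2|s|}$ on either the first or the last $Q_k$ points of $S$. Hence $\delta_k\sum_Sg\ge C^{-1}\max(b,B^{2|s|})/a$.

For the upper bound, write $g=(x'/x)^{2|s|}$, where $x$ and $x'$ are the two expressions $1+a\|\cdot\|$ in Eq. (9), in the appropriate order. Since $x'\le x+B$, we have $g\le C$ where $x>B$, and $g\le C(B/x)^{2|s|}$ elsewhere. The latter region contributes to $\int g$ at most

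$$\frac Ca\int_1^B(B/x)^{2|s|}dx\le\frac Ca\max\bigl(B,B^{2|s|}\bigr)\ln B .$$

The sum $\delta_k\sum_Sg$ is bounded by $C$ times the integral of $g$ over the $\delta_k$-neighborhood of $S$, whose angle is $O(b/a)$. Combining the bounds,

$$F_{k-1,k'}(s)=D(s)+O\bigl(1+\ln(1+\ln B)\bigr). \tag{12}$$

For the first plateau $a$, $b$ and $B$ are bounded, and Eq. (12) follows directly from Eq. (9).

The sum of $\ln B$ over all plateaus is $O(\Lambda)$; for the last one use $B\le t+2$. By concavity, the errors of any $M$ plateaus add up to $O(M\ln(2+\Lambda/M))$. Equations (11) and (12) give our first result.

**Theorem 1.** *For any irrational $w$, if $t$ has $M$ plateaus then*

$$\ln Z(t,s)=\sum_{\rm plateaus}D(s)+O\bigl(M\ln(2+\Lambda/M)\bigr). \tag{13}$$

*The two sides are infinite together. The same formula holds for the $F_{m,m'}$ of any block of consecutive plateaus.*

Equation (13) gives the free energy exactly whenever $M=o(\Lambda)$. When $M\asymp\Lambda$ the error is of order $\Lambda$ too, and we must show that it hides no transition.

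## 6. Location of the $q$-phase transitions

### 6.1 Cutting at a joint

Let $m$ be a joint and put $V_m=\sum_{|l-m|\le8}v_l$. Take an arc $P$ of angle at most $\delta_{m+8}$ and an arc $J$ of angle at least $\delta_{m-5}$. We claim that *some rotation by $jw$ carries $P$ into $J$ and changes every $H_l-H_m$, $l\ge m$, by $O(1)$ on $P$.*

Call an instant $i$ with $|i|\le Q_{m-2}$ dangerous if $P+iw$ or $P+(t+i)w$ meets $[-\delta_{m+8},\delta_{m+8}]$. Two dangerous instants of the same kind would contradict Eq. (2). One instant $i$ of the first kind and one $i'$ of the second would make $r=i-i'$ satisfy the left side of (4), which is impossible at a joint. So there is at most one dangerous instant.

We can therefore move $P$ for $Q_{m-2}$ steps, either forward or backward, without passing through a dangerous instant. Equation (5), applied at $\theta$ and at $\theta+tw$, shows that $H_l-H_m$ changes by $O(1)$ under each of these moves. The points visited leave no hole wider than $\delta_{m-4}$, so one move puts $P$ inside $J$. This proves the claim.

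Now divide the circle into equal arcs $J$ of angle between $\delta_{m-5}$ and $2\delta_{m-5}$. Divide each $J$ into at most $e^{CV_m}$ arcs $P$ as above. Given $m_1\le m\le m_2$, let $P^*$ be the small arc on which $e^{s(H_{m_2}-H_m)}$ has the largest integral.

By the claim, the integral over every $J$ lies between $C^{-1}$ and $e^{CV_m}$ times that over $P^*$. By Eq. (7), each $H_l$ with $l\le m$ oscillates by $O(V_m)$ on $J$. Hence

$$F_{m_1,m_2}=F_{m_1,m}+F_{m,m_2}+O(V_m). \tag{14}$$

### 6.2 Fluctuations within a block

Let $m_2$ be finite, and give the circle the probability density proportional to $e^{s(H_{m_2}-H_{m_1})}$. Write $\mathbb E$ for the mean and sd for the standard deviation. Suppose that $V_m\le A$, and let

$$X=H_m-H_{m_1'},\qquad Y=H_{m_2'}-H_m,\qquad m_1\le m_1'\le m\le m_2'\le m_2 .$$

Conditioned on any $J$, the probability dominates $c$ times a rotated copy of one fixed probability $\pi$ on $P^*$, with $c=c(A)>0$. The rotation changes $Y$ by $O(1)$. Therefore

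$$|\mathbb E(Y|J)-\mathbb E_\pi Y|\le\bigl(\mathrm{Var}(Y|J)/c\bigr)^{1/2}+C .$$

Since $\mathrm{Var}\,Y=\mathrm{Var}\,\mathbb E(Y|J)+\mathbb E\,\mathrm{Var}(Y|J)$, this gives

$$\mathrm{sd}\,\mathbb E(Y|J)\le\gamma\,\mathrm{sd}\,Y+C,\qquad \gamma=(1+c)^{-1/2}<1 .$$

The variable $X$ is constant on each $J$ up to $O(A)$. By the Cauchy–Schwarz inequality,

$$\mathrm{sd}(X+Y)\le\mathcal N(\mathrm{sd}\,X,\mathrm{sd}\,Y)+C_A,\qquad \mathcal N(x,y)=(x^2+y^2+2\gamma xy)^{1/2}. \tag{15}$$

We now use a doubling argument, standard for weakly dependent sums. Suppose the levels in $(m_1,m_2]$ form a block of at most $N$ plateaus. Call a plateau *large* if $W>A$ or if $V_m>A$ at one of its ends. Let $W^*$ be the total weight of the large plateaus in the block.

Split the block at the joints with $V_m\le A$. Each segment is either a single plateau of weight at most $A$ or consists of large plateaus only. Halve the list of segments repeatedly and apply Eq. (15), with

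$$\mathcal N(u+x,u+y)\le\sqrt{2+2\gamma}\,u+x+y .$$

Induction gives

$$\sqrt{F''_{m_1,m_2}(s)}=\mathrm{sd}(H_{m_2}-H_{m_1})\le u_N+CW^*, \tag{16}$$

where $u_1=CA$ and $u_{2N}=\sqrt{2+2\gamma}\,u_N+C_A$ on powers of two, other $N$ being rounded up. Because $\gamma<1$, we have $u_N=o(N)$ for fixed $A$.

### 6.3 The singular part of the free energy

Take times $t_j\to\infty$ along which $\Phi$ exists and is finite on an open interval. By Theorem 1, convexity and a diagonal argument, we can pass to a subsequence on which, for every integer $L$, the limits

$$\Psi_L(s)=\lim_j\frac1\Lambda\sum_{W\ge L}D(s),\qquad \omega_L=\lim_j\frac1\Lambda\sum_{L\le W<\infty}W$$

exist. Both decrease with $L$. Put $\Psi=\lim_{L\to\infty}\Psi_L$.

**Theorem 2.** *For any irrational $w$, the function $\Phi-\Psi$ is continuously differentiable. The $q$-phase transitions are exactly the jumps of $\Psi'$, with the same sizes.*

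*Proof.* Call a plateau *heavy* if $W\ge L$, and *light* otherwise. There are $O(\Lambda/L)+1$ heavy plateaus. Light plateaus have the following property.

**(U)** For each $\epsilon>0$ there is $\eta(\epsilon)>0$ such that, for every $L$ and all large $j$, any $\eta\Lambda$ light plateaus weigh at most $\epsilon\Lambda$.

To see this, choose $L_0$ with $\omega_{L_0}-\omega_L<\epsilon/2$ for all $L\ge L_0$, and take $\eta=\epsilon/(2L_0)$.

Fix $s$ and write $\Delta F=F(s+h)+F(s-h)-2F(s)$. For a convex function, $\Delta F/h$ tends to the jump of $F'$ as $h\to0^+$. We choose parameters in this order: $\epsilon$, then $A$, then a small $h$ with $N=\lceil1/(\epsilon h)\rceil$, then a large $L\ge N$, and finally $j\to\infty$.

Call a plateau *exposed* if it lies within nine places of a heavy one, and *sheltered* otherwise. At the ends of a sheltered plateau, $V_m$ is at most a constant plus the weights of boundedly many neighbors, all light.

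*Exposed plateaus.* Use Eq. (14) to cut at all joints between exposed and sheltered plateaus. The errors involve $O(\Lambda/L)$ light plateaus. By (U) they total at most $\epsilon h\Lambda$ when $L$ is large.

Apply Theorem 1 to the exposed stretches. Its errors total $O(\Lambda\ln L/L)$. The light exposed plateaus contribute at most $\epsilon h\Lambda$, again by (U). So these stretches contribute $\sum_{W\ge L}D+O(\epsilon h\Lambda)$ at each of $s$ and $s\pm h$.

*Sheltered plateaus.* The sum of $V_m$ over their joints is $O(\Lambda)$. Cut at every $N$-th joint, choosing the residue class modulo $N$ with the least total $V_m$. The error is $O(\Lambda/N)=O(\epsilon h\Lambda)$. We are left with $O(\Lambda/N)$ blocks of at most $N$ plateaus each.

There are $O(\Lambda/A)$ large sheltered plateaus. By (U) we can choose $A$, depending only on $\epsilon$, so that they weigh at most $\epsilon'\Lambda$, where $\epsilon'=\min(\epsilon^2,\eta(\epsilon))$.

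By Eq. (16), the blocks with $W^*\le N$ satisfy

$$0\le\sum\Delta F\le Ch^2\left(\frac{\Lambda u_N^2}{N}+N\epsilon'\Lambda\right)\le Ch\Lambda\left(\frac{(u_N/N)^2}{\epsilon}+\epsilon\right).$$

This is $O(\epsilon h\Lambda)$ for small $h$.

The blocks with $W^*>N$ number at most $\epsilon'\Lambda/N$. They contain at most $\eta(\epsilon)\Lambda$ plateaus and so weigh at most $\epsilon\Lambda$. By Eq. (7), their second differences also add up to $O(\epsilon h\Lambda)$.

Altogether $|\Delta\Phi-\Delta\Psi_L|\le C\epsilon h$, with $C$ independent of the parameters chosen. Let $L\to\infty$, then $h\to0$, then $\epsilon\to0$. The convex functions $\Phi$ and $\Psi$ have equal jumps of slope at every $s$, so their difference is continuously differentiable. ∎

## 7. Single transitions and hierarchies

### 7.1 The golden mean, quadratic irrationals and almost every winding number

Let $f$ be analytic with odd $z$. If $w$ is a quadratic irrational, result (d) shows that

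$$\beta=\lim_{l\to\infty}\frac{\ln d_l}{\ln\delta_l}$$

exists. It also exists for almost every $w$, with a common value, by (d) and the ergodic theorem for the natural extension of the Gauss map. It is positive because the real bounds make $d_l$ decay exponentially. Put

$$s_c=\frac1{(z-1)\beta},\qquad y_l=\ln\frac{d_l}{d_{l+1}}-\beta\ln\frac{\delta_l}{\delta_{l+1}} .$$

Then $|y_l|\le Cv_{l+1}$. Two further properties follow from periodicity in the first case, and from the ergodic theorem and the integrability of $\ln a_1$ in the second.

1. One has $\Lambda\asymp n$, and a sufficiently small fraction of the levels $l\le n$ carries an arbitrarily small fraction of their weight.
2. If $\bar y_l$ is the mean of $y$ over $p$ levels starting at $l$, then $\limsup_n n^{-1}\sum_{l\le n}|\bar y_l|\to0$ as $p\to\infty$.

For a finite plateau, Eq. (8) gives

$$D(s)=\left[\frac{\tau s}{s_c}-1\right]_+\ln\frac{\delta_k}{\delta_{k'}}+O\Bigl(v_k+\ln W+\max_{k\le l\le k'}|y_k+\dots+y_{l-1}|\Bigr). \tag{17}$$

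The maximum is bounded by the sum of $|\bar y_l|$ over the plateau plus the sum of $|y_l|$ over two windows of $p$ levels. Sum the errors over the $O(\Lambda/L)$ heavy plateaus and divide by $\Lambda$. By properties 1 and 2 the result vanishes as $L\to\infty$ and then $p\to\infty$.

The last plateau has $\tau=-1$ and $d_l=\delta_l^{\beta+o(1)}$. Its series in Eq. (8) diverges for $s<-s_c$, and gives $G=o(\Lambda)$ for $s>-s_c$. Also $v_n=o(\Lambda)$ by property 1.

For $s>-s_c$, then, only plateaus with negative offset contribute to $\Psi$:

$$\Psi(s)=\kappa\left[\frac s{s_c}-1\right]_+,\qquad \kappa=\lim_{L\to\infty}\lim_j\frac1\Lambda\sum_{W\ge L,\ r<0}\ln\frac{\delta_k}{\delta_{k'}}\in[0,1]. \tag{18}$$

**Corollary 1.** *Let $f$ be analytic with odd $z$, let $w$ be a quadratic irrational or belong to a set of full measure, and put $q=1-s_c$. For $\mathsf q>2-q$ the partition function is infinite. For $\mathsf q<2-q$, along any sequence of times for which the free energy exists, $\lambda(\mathsf q)$ is continuous except for a jump of size $\kappa(z-1)\beta$ at $\mathsf q=q$.*

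Every $\kappa\in[0,1]$ occurs. For $\kappa>0$ take $t=Q_i-Q_m$ with $m=\lfloor(1-\kappa)i\rfloor$, and for $\kappa=0$ take $t=Q_i$. By criterion (4), the offset is $0$ up to level $m-6$ and $-Q_m$ from level $m$ to level $i-4$. The number of plateaus is bounded, so Theorem 1 gives $\Phi=\Psi$ exactly.

For the cubic golden-mean map, the known constant $\alpha_{gm}\simeq-1.288575$ gives $\beta=\ln|\alpha_{gm}|/\ln w^{-1}$. Hence $q\simeq0.051003$ and the jump is $1.053744\,\kappa$.

For $t=Q_i-1$ we have $\kappa=1$, and the first step of the Lyapunov function of Ref. [6] is exact. The second step is replaced by a divergence of $Z$. The further indexes that Ref. [6] draws from the scaling function produce no jump along any sequence of times.

### 7.2 Winding numbers with growing partial quotients

Let $f$ again be any map of Section 2, and suppose that

$$\frac{\ln Q_n}{n}\to\infty,\qquad \frac{\ln a_{n+1}}{\ln Q_n}\to0 . \tag{19}$$

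Examples are $e-2=[1,2,1,1,4,1,1,6,\dots]$ and $\tanh1=[1,3,5,7,\dots]$.

Now $M\le n=o(\Lambda)$, so Theorem 1 gives the whole free energy. Since $d_{l+1}\asymp d_l$, the terms $G$ of the finite plateaus add up to $O(n)$. For the same reason $d_l=\delta_l^{o(1)}$, so the last plateau has $G=o(\Lambda)$ for every $s$.

Put $B_l=1+a_{l+1}\|Q_ltw\|$. At a level that does not begin a plateau, $|r|\le Q_l$, and therefore $B_l\le3$. Using $b\le a+2$ in Eq. (8), we obtain

$$\ln Z(t,s)=\sum_{l\le n}\bigl[2|s|\ln B_l-\ln a_{l+1}\bigr]_++o(\Lambda). \tag{20}$$

For each level with $a_{l+1}\ge2$, place a mass $\ln a_{l+1}/\Lambda$ at the point $\ln B_l/\ln a_{l+1}\in[0,1]$. The total mass tends to one. If these distributions converge to $\nu$, Eq. (20) gives

$$\phi(\mathsf q)=-\int_0^1\bigl[2\vartheta\,|1-\mathsf q|-1\bigr]_+\,d\nu(\vartheta). \tag{21}$$

By compactness, every limiting free energy has this form.

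Conversely, let $\nu$ be any probability on $[0,1]$. For $l<i$, let $\vartheta_l$ be its quantile at $\ln Q_l/\ln Q_i$, and take

$$t=Q_i+\sum_{l<i}c_lQ_l,\qquad c_l=\bigl\lfloor a_{l+1}^{\vartheta_l}/4\bigr\rfloor .$$

In $Q_ltw$ modulo 1, the term $c_lQ_l$ contributes $\pm c_lQ_l\delta_l$, which has size at most $1/4$. The lower terms sum to an integer no larger than $Q_l$, so they contribute at most $Q_l\delta_l$. The higher terms contribute $O(Q_l\delta_l)$, because $c_{l'}\delta_{l'}\le\delta_{l'-1}/4$.

Hence $B_l\asymp1+c_l\asymp a_{l+1}^{\vartheta_l}$. By Eq. (19), the sum in Eq. (20) divided by $\Lambda$ is asymptotically a Riemann sum of vanishing mesh for the integral in Eq. (21).

**Corollary 2.** *Under condition (19), the limiting free energies are exactly the functions (21), with $\nu$ any probability on $[0,1]$. An atom at $\vartheta>0$ produces transitions at $q=1-1/(2\vartheta)$ and at $2-q$, each of size $2\vartheta\,\nu(\{\vartheta\})$.*

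Thus any countable subset of $(-\infty,1/2]$, together with its mirror image about $\mathsf q=1$, is the exact set of transitions along some sequence of times. The set may be dense in that half-line, and the result does not depend on $z$. When $\nu$ is concentrated at $\vartheta=1$, the Lyapunov function has two steps, at $\mathsf q=1/2$ and $3/2$, and takes the values $2$, $0$ and $-2$.

### 7.3 Hierarchies at bounded type

Large partial quotients are not necessary for a hierarchy. Consider the sine map, and let $\beta_a$ be the exponent $\beta$ for $w=[a,a,a,\dots]$. Since $\Gamma$ is bounded, $\beta_a\to0$ as $a\to\infty$. Fix $a$ with $\beta_a<\beta_1$. Let $\nu$ be any probability on $[\beta_a,\beta_1]$, and let $\beta^{(i)}$ be a sequence equidistributed according to $\nu$.

We build the continued fraction of $w$ in segments, the $i$-th running from level $m_i$ to level $m_{i+1}$. That segment repeats a word of length $i$, made of a string of ones followed by a string of $a$'s, until $\ln(\delta_{m_i}/\delta_{m_{i+1}})=i^2+O(i)$. The function $\Gamma$ is uniformly continuous on $\{1,a\}^{\mathbb Z}$. We can therefore choose the proportion of ones so that, throughout the segment,

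$$\ln(d_{m_i}/d_l)=\beta^{(i)}\ln(\delta_{m_i}/\delta_l)+o(i^2).$$

Take the times $t=Q_{m_{I+1}}-\sum_{i\le I}Q_{m_i}$. By criterion (4), all but boundedly many levels of segment $i$ form one plateau, with the negative offset $-\sum_{i'\le i}Q_{m_{i'}}$. Thus $M=O(I)$, whereas $\Lambda\asymp I^3$. Equidistribution is preserved under the weights $i^2$, by partial summation. Theorem 1 then gives

$$\Phi(s)=\int[2\beta s-1]_+\,d\nu(\beta),\qquad s\ge0 . \tag{22}$$

**Corollary 3.** *For every probability $\nu$ on $[\beta_a,\beta_1]$ there are a winding number with partial quotients in $\{1,a\}$ and a sequence of times for which Eq. (22) holds. Each atom $\beta$ of $\nu$ produces a transition at $q=1-1/(2\beta)$, so there can be infinitely many.*

## 8. Summary and assessment of the hierarchy of transitions

We have determined the sensitivity, up to a bounded factor, for all initial positions, times and irrational winding numbers, and from it all the jumps of Mori's Lyapunov function.

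Equation (8) shows that the transitions have two sources. The term $G$ comes from close passages by the critical point during a long plateau, and leads to indexes fixed by the scaling at that point. The term in $B$ comes from slow passages through the almost parabolic channel that accompanies a large partial quotient, and leads to indexes fixed by the digits of the time.

At the golden mean only the first source acts, with a single scaling exponent. This accounts for the index $q\simeq0.051$ of Refs. [5,6] and excludes every other jump in the range where $Z$ is finite. The infinite hierarchy of conjugate pairs envisaged in Ref. [6] is realized exactly at winding numbers such as $e-2$.

Our results concern initial positions distributed according to the invariant measure, and transitions of first order, which are those Mori defined. When the number of plateaus is proportional to $\ln t$ we have not found the regular part $\Phi-\Psi$ in closed form, and we have not excluded singularities in its higher derivatives.
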